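\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Local search in random successive orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A linear ordering of the vertices of a connected graph is \emph{successive} if its first vertex is its only local minimum. We prove that in a uniformly random successive ordering of a graph with $N$ vertices, diameter $D$, and maximum degree $\Delta$, the longest descending path has expected length $O((\Delta+D\log N)\log N)$. The term $D\log^2N$ cannot be improved in general.

It follows that every local improvement algorithm finds the minimum of a uniformly random unimodal ordering of the $n$-cube in $O(n^3)$ expected steps. This settles the uniform case of an average-case problem studied by Tovey in the 1980s.

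We also show that if a random labeling of the discrete torus of side $L$ is conditioned to have exactly two peaks, then their distance is $\Omega(L/(\log L\log\log L))$ with high probability. This comes within logarithmic factors of a conjecture of Burdzy and Pal.
\end{abstract}

\section{Introduction}

Write the numbers $1,2,\dots,2^n$ on the vertices of the $n$-dimensional cube $Q_n$ so that every number other than $1$ has a smaller neighbor. Put a token on any vertex, and keep moving it to a smaller neighbor. Whatever rule we use to choose the moves, the token ends up at $1$. Does it get there in polynomially many steps for almost all such numberings?
\smallskip

This is the abstract model of local improvement that Tovey \cite{To81,To86} used to explain why pivoting and hill climbing are fast in practice. It makes sense on any connected graph $G$ with vertex set $V$. Throughout, we write $N=|V|$, and all logarithms are natural.

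\begin{definition}
An \emph{ordering} is a bijection $\pi:V\to\{1,\dots,N\}$. We call $\pi(v)$ the \emph{rank} of $v$, and we write $v_k$ for the vertex of rank $k$. A \emph{local minimum} is a vertex that precedes all of its neighbors. The ordering is \emph{successive} if $v_1$ is its only local minimum.
\end{definition}

In optimization, successive orderings are called \emph{unimodal} or \emph{local-global}. On the cube, they can be very hard to search, but some random models are easy.

\begin{theorem}\label{old}
{\bf (i)} {\rm (Aldous, \cite{Al83})} Every randomized algorithm that minimizes functions on $Q_n$ with a single local minimum needs $2^{n/2-o(n)}$ evaluations in the worst case.

{\bf (ii)} {\rm (Tovey, \cite{To81,To86})} Generate an ordering of $Q_n$ by choosing each $v_{k+1}$ uniformly among the unused neighbors of $\{v_1,\dots,v_k\}$. Then the expected number of steps of steepest descent is polynomial in $n$.
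\end{theorem}

Tovey obtained polynomial bounds for a broad class of similar growth processes, and also for uniformly random orderings with no restriction on the local minima \cite{To85}. These results leave open the case in which all \emph{successive} orderings are equally likely. Here the probability that a vertex comes next is proportional to the number of ways to complete the ordering afterwards, and the outcome can be very different from uniform growth \cite{BP}. To our knowledge, no polynomial bound was known in this case, even for steepest descent. We prove one that holds for all rules at once.

\begin{definition}
A path is \emph{descending} if the ranks decrease along it. Let $\ell(\pi)$ be the largest number of edges in a descending path.
\end{definition}

Thus, $\ell(\pi)$ is the number of steps of local improvement when the starting point and all moves are chosen by an adversary who knows $\pi$. Our main result, proved in Section~\ref{sec3}, is the following.

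\begin{theorem}\label{main}
Let $G$ be a connected graph with $N\ge2$ vertices, diameter $D$, and maximum degree $\Delta$. Set $\Lambda=\Delta+(D+5)\log N$. A uniformly random successive ordering $\pi$ satisfies
$$\PP\big(\ell(\pi)>30\Lambda(1+\log N)\big)\le\frac2N.$$
In particular, $\EE\,\ell(\pi)\le30\Lambda(1+\log N)+2$.
\end{theorem}

For the cube, we have $D=\Delta=n$ and $N=2^n$, so the answer to our opening question is yes.

\begin{corollary}\label{cube}
For all but a $2^{1-n}$ fraction of the successive orderings of $Q_n$, every local improvement algorithm, started anywhere, stops within $O(n^3)$ steps. The expected number of steps is also $O(n^3)$.
\end{corollary}

In Section~\ref{sec4}, we show that the exponent $3$ is the best that can be deduced from the size, the degree, and the diameter of the cube.

\begin{theorem}\label{sharp}
For every large $n$, there is a graph with $e^{O(n)}$ vertices, diameter $O(n)$, and maximum degree at most $5$, in which a uniformly random successive ordering satisfies $\ell(\pi)=\Omega(n^3)$ with probability at least $1-e^{-n^2}$.
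\end{theorem}

Fang, Huang, Pach, Tardos, and Zuo \cite{FHPTZ} count successive orderings as follows. They regard each superfluous local minimum of a random ordering as a bad event, and they compute with bad events by using the independence of the minima of nested sets. Inclusion-exclusion then gives an exact formula for fully regular graphs. Agrawal, Erturk, and Louis \cite{AEL} carried this argument over to general graphs. We keep the bad events, but our proofs rest on a comparison: how much does the number of orderings grow if the bad event is \emph{permitted} at a few more vertices? Nested minima bound this growth from above in terms of distances. We bound it from below in terms of the number of vertices from which steepest descent passes through the new ones.
\smallskip

The same comparison applies to a problem of Burdzy and Pal \cite{BP}. Condition a random labeling of the $L\times L$ discrete torus to have exactly two peaks (local maxima or, by symmetry, local minima). They conjectured that the distance between the peaks, divided by $L$, does not tend to $0$ in probability. On a path, the two peaks are typically about half of its length apart, while on some trees they stay close together \cite{BBPS,BP}. We know of no earlier lower bound for the torus. In Section~\ref{sec5}, we establish the following one.

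\begin{theorem}\label{peaks}
For any integers $d,j\ge2$, there is $c>0$ such that the following holds for all large $L$. Choose uniformly an ordering of the torus $\mathbb Z_L^d$ with exactly $j$ local minima. With probability at least $1-\exp(-cL/\log\log L)$, any two of them are at distance at least
$$\frac{cL}{\log L\,\log\log L}.$$
\end{theorem}

So the distance is $L^{1-o(1)}$. This falls short of the conjecture by a factor of $\log L\log\log L$, and we do not prove the conjecture itself. We return to it in the last section.

\section{Permitting local minima}\label{sec2}

In this section, $G$ need not be connected, and $M\subseteq V$ is a set that meets every component. Let $\Omega_M$ be the set of orderings all of whose local minima lie in $M$, and put $p(M)=|\Omega_M|/N!$. Clearly, $p(M)$ is increasing in $M$. We write $\PP_M$ and $\EE_M$ for probability and expectation conditioned on $\Omega_M$. If $G$ is connected, then $\Omega_{\{o\}}$ is the set of successive orderings that start at $o$.

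Let $\Gamma(B)$ denote the set of vertices that belong to $B$ or have a neighbor in $B$. The proof of the first lemma resembles the nested minima argument of \cite{FHPTZ}.

\begin{lemma}\label{connect}
If every component of the induced subgraph $G[B]$ meets $M$, then
$$p(M\cup\Gamma(B))\le N^{|B|}p(M).$$
\end{lemma}

\begin{proof}
List $B$ as $b_1,\dots,b_m$ so that each $b_i$ belongs to $M$ or is adjacent to an earlier member of the list. In a uniformly random ordering, let $C_i$ be the event that $b_i$ is the first element of $V\setminus\{b_1,\dots,b_{i-1}\}$. It has probability at least $1/N$. The event $\Omega_{M\cup\Gamma(B)}$ depends only on the relative order of $V\setminus B$. Hence, this event and $C_1,\dots,C_m$ are mutually independent. If they all occur, then every vertex of $\Gamma(B)\setminus M$ has an earlier neighbor in $B$, so the ordering belongs to $\Omega_M$.
\end{proof}

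For $\pi\in\Omega_M$, the \emph{route} of a vertex $w$ is the path that starts at $w$, always moves to the neighbor of smallest rank, and stops at the first vertex that belongs to $M$. Routes are descending. For $A\subseteq V$, let $h_M(A)$ be the number of vertices whose route meets $A$.

We generate a uniform ordering by sorting independent exponential \emph{labels} $x_v$, $v\in V$, of mean $1$. The sorted sequence of labels is independent of the ordering. The notation $x_A>t$ means that $x_a>t$ for all $a\in A$, and $\EE[X;C]$ is the expectation of $X$ times the indicator of $C$.

\begin{lemma}\label{shift}
For every $A\subseteq M$ and $t>0$, we have

{\bf (i)} $\EE_M\big[e^{t\,h_M(A)};\ x_A>t\big]\le1$,

{\bf (ii)} $\PP_M(x_A>t)\ge\EE_M\,e^{-t\,h_M(A)}$.
\end{lemma}

The proof turns the labels into first passage times. The change of variables is analogous to Stanley's transfer map for posets \cite{St86}.

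\begin{proof}
Let $X$ be the set of vectors $x\in(0,\infty)^V$ with distinct coordinates whose ordering belongs to $\Omega_M$. For $x\in X$, define $y=\Phi(x)\in(0,\infty)^V$ by
$$y_v=x_v\quad(v\in M),\qquad y_v=x_v-\min_{u\sim v}x_u\quad(v\notin M).$$
For any $y\in(0,\infty)^V$, let $\tau_w(y)$ be the minimum of $\sum_i y_{w_i}$ over all paths $w=w_0,\dots,w_r$ whose only vertex in $M$ is $w_r$.

If $y=\Phi(x)$, then along such a path we have $y_{w_i}\ge x_{w_i}-x_{w_{i+1}}$ for $i<r$, and $y_{w_r}=x_{w_r}$. Equality holds throughout on the route of $w$. Thus, $\tau(\Phi(x))=x$, and the minimum defining $\tau_w$ is attained by the route. In particular, $\Phi$ is injective. On the part of $X$ that corresponds to a fixed ordering, $\Phi$ is linear with a unitriangular matrix, so it preserves volume.

Conversely, suppose that $y\in(0,\infty)^V$ has distinct subset sums, which is true for almost all $y$. If $\tau_w(y)=\tau_{w'}(y)$, then the two optimal paths have the same vertex set. So $w'$ lies on the optimal path of $w$, and this forces $w'=w$, as otherwise $\tau_{w'}<\tau_w$. We also have $\tau_v=y_v$ for $v\in M$ and $\tau_v=y_v+\min_{u\sim v}\tau_u$ for $v\notin M$. Therefore, $\tau(y)\in X$ and $\Phi(\tau(y))=y$.
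\smallskip

It follows that under $\PP_M$ the vector $y$ has density $e^{-H(y)}/p(M)$ on $(0,\infty)^V$, where $H=\sum_w\tau_w$. Let $1_A$ be the indicator vector of $A$. A route can meet $A$ only in its last vertex. Using the routes for $y$ as competitors in the minima, we get
$$H(y+s1_A)\le H(y)+s\,h_M(A)$$
for every real $s$ for which $y+s1_A$ is positive, where $h_M(A)$ is evaluated at $y$. As $x$ and $y$ agree on $A$, the two statements follow from
$$\int_{y_A>t}e^{-H(y)+t\,h_M(A)}\,dy\le\int_{y_A>t}e^{-H(y-t1_A)}\,dy=p(M),$$
$$\int_{y_A>t}e^{-H(y)}\,dy=\int e^{-H(y+t1_A)}\,dy\ge\int e^{-H(y)-t\,h_M(A)}\,dy,$$
with all integrals taken over positive vectors.
\end{proof}

Part (i) gives the lower bound that we will play against Lemma~\ref{connect}.

\begin{lemma}\label{gain}
For every $A\subseteq V$ and every integer $1\le k\le N$, we have
$$\EE_M\Big[\exp\Big(\frac{k\,h_M(A)}{2N}\Big);\ \pi(a)\ge k\hbox{ for all }a\in A\Big]\le\frac{2p(M\cup A)}{p(M)}.$$
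\end{lemma}

\begin{proof}
Put $t=k/(2N)$. The expected number of labels not exceeding $t$ is at most $k/2$. By Markov's inequality, the $k$th smallest label exceeds $t$ with probability at least $1/2$, independently of $\pi$. If it does, and all elements of $A$ have rank at least $k$, then $x_A>t$.

We have $\Omega_M\subseteq\Omega_{M\cup A}$. On $\Omega_M$, the routes for $M\cup A$ are the routes for $M$ stopped at their first visit to $A$, if any. So $h_M(A)=h_{M\cup A}(A)$ there. Hence, the left-hand side multiplied by $p(M)/2$ is at most
$$p(M\cup A)\cdot\EE_{M\cup A}\big[e^{t\,h_{M\cup A}(A)};\ x_A>t\big],$$
and this is at most $p(M\cup A)$, by Lemma~\ref{shift}(i).
\end{proof}

\section{Descending paths\\--Proof of Theorem~\ref{main}}\label{sec3}

We condition on the first vertex $o$, so that $\pi$ is uniform in $\Omega_{\{o\}}$, and we omit the subscript $\{o\}$. Let $S_k=\{v_1,\dots,v_k\}$ and $\partial S_k=\Gamma(S_k)\setminus S_k$. We first describe the law of the next vertex. For trees, the routes do not depend on $\pi$, and the lemma is equivalent to the hook length formula \cite[\S5.1.4]{Kn}.

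\begin{lemma}\label{hook}
Let $1\le k<N$. Given $v_1,\dots,v_k$, every $A\subseteq\partial S_k$ satisfies
$$\PP(v_{k+1}\in A\mid v_1,\dots,v_k)=\frac{\EE[h(A)\mid v_1,\dots,v_k]}{N-k}.$$
\end{lemma}

\begin{proof}
Let $G'=G-S_k$ and $M=\partial S_k$. The set $M$ meets every component of $G'$, and the remaining vertices are ordered according to a uniform element of $\Omega_M$, taken in $G'$. A route of $G$ that starts in $S_k$ stays there. A route that starts elsewhere follows the route of $G'$ until it reaches $M$, and then it steps into $S_k$. Thus, $h(A)$ equals $h_M(A)$, computed in $G'$.

Apply Lemma~\ref{shift}(ii) to $G'$. The smallest label in $G'$ is exponential with rate $N-k$ and is independent of the ordering. Therefore,
$$\big(1-e^{-(N-k)t}\big)\,\PP_M(v_{k+1}\in A)\le1-\PP_M(x_A>t)\le t\,\EE_M\,h_M(A).$$
Dividing by $t$ and letting $t\to0$, we see that the left-hand side of the identity is at most the right-hand side. The same is true for $M\setminus A$, and on each side the values for $A$ and $M\setminus A$ add up to $1$. So equality holds.
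\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $1\le k<N$ and $u\in S_k$, let $A_k(u)$ be the set of neighbors of $u$ outside $S_k$, and let
$$\rho_k(u)=\PP\big(v_{k+1}\in A_k(u)\mid v_1,\dots,v_k\big).$$
By Lemma~\ref{hook} and Jensen's inequality,
$$\EE\Big[\exp\Big(\frac{k(N-k)\rho_k(u)}{2N}\Big);\ u\in S_k\Big]\le\EE\Big[\exp\Big(\frac{k\,h(A_k(u))}{2N}\Big);\ u\in S_k\Big].$$
Split the right-hand side according to the at most $2^\Delta$ values $A$ of $A_k(u)$. By Lemma~\ref{gain}, each part is at most $2p(\{o\}\cup A)/p(\{o\})$. By Lemma~\ref{connect}, applied to a shortest path from $o$ to $u$, this is at most $2N^{D+1}$. So the right-hand side is at most $2^{\Delta+1}N^{D+1}$.

Put
$$r_k=\frac{2N\Lambda}{k(N-k)}=2\Lambda\Big(\frac1k+\frac1{N-k}\Big),$$
and let $\mathcal G_k$ be the event that $\rho_k(u)\le r_k$ for all $u\in S_k$. It is determined by $v_1,\dots,v_k$. By Markov's inequality and a union bound over $k$ and $u$, the probability that some $\mathcal G_k$ fails is at most
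$$N^2\cdot2^{\Delta+1}N^{D+1}e^{-\Lambda}\le\frac1N.$$

We finish by counting chains, as in Tovey's analysis of growth processes. Every descending path can be continued to $v_1$. Hence, if $\ell(\pi)\ge m$, then there are ranks $1=k_0<k_1<\dots<k_m\le N$ such that $v_{k_i}$ is adjacent to $v_{k_{i-1}}$ for $1\le i\le m$. Fix these ranks. Conditioning in turn on the first $k_m-1,\dots,k_1-1$ vertices, we find that these adjacencies and all the events $\mathcal G_k$ hold together with probability at most $\prod_{i=1}^mr_{k_i-1}$. The sum of these products over all choices of the ranks is at most $R^m/m!$, where
$$R=\sum_{k=1}^{N-1}r_k\le4\Lambda(1+\log N).$$
Let $m$ be the smallest integer exceeding $30\Lambda(1+\log N)$. Then $m\ge e^2R$, so $R^m/m!\le(eR/m)^m\le e^{-m}\le1/N$. This proves the first statement. The second follows, because $\ell(\pi)<N$.
\end{proof}

\section{A graph with long descents\\--Proof of Theorem~\ref{sharp}}\label{sec4}

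We take a long path, and hang large trees on it, which force its vertices to come early. We then reduce the diameter by adding shortcuts, which turn out to be rarely used.

Put $b=\lfloor n^2/4\rfloor$, $m=bn$, and $q=e^{-1/b}$. The \emph{spine} is a path $u_1,\dots,u_m$. Make each $u_i$ the root of a binary tree $T_i$ of depth $O(n)$ with $n_i=\lceil e^{3n}q^i\rceil\ge e^{2n}$ vertices. Take one more binary tree, with $m$ leaves, $2m-1$ vertices, and depth $O(\log n)$. Join its $i$th leaf to $u_i$ by a path whose interior $P_i$ has $n$ vertices. Let $J$ be the subgraph induced by the last tree and the sets $P_i$. It has at most $n^4$ vertices. The whole graph has $N=e^{O(n)}$, $D=O(n)$, and $\Delta\le5$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Call $u_i$ a \emph{valley} if it precedes its neighbors on the spine. If there are $K$ valleys, the spine can be partitioned into at most $2K$ monotone runs. So it suffices to show that $K=O(1)$ with the required probability.

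Use independent exponential labels, and let $F$ be the event that on each $T_i$ they increase away from the root. Given $F$, the labels $z_i$ of the vertices $u_i$ are independent exponential variables with rates $n_i$, and the labels on $J$ are unaffected. Let $z=\max_iz_i$. Given also the order of the spine, $z$ is a sum of $m$ independent exponential variables with rates at least $e^{2n}$. So, for every integer $s\ge0$, its conditional $s$th moment is at most
\begin{equation}\label{moment}
\big((m+s)e^{-2n}\big)^s.
\end{equation}

By the independence of nested minima, the labels increase along $u_i,\dots,u_{i+a-1}$ with probability $\prod_{r=i}^{i+a-1}n_r/(n_r+\dots+n_{i+a-1})$, given $F$. If we ignore the rounding in $n_r$, this is the middle term of
\begin{equation}\label{run}
(1-q)^a\le\prod_{s=1}^a\frac{1-q}{1-q^s}\le(1-q)^ae^{2b}.
\end{equation}
Here we used that $-\sum_{s\ge1}\log(1-e^{-s/b})\le\pi^2b/6$. The probability that the labels decrease along the same segment is no larger. Over the whole spine, rounding changes these products by a factor of at most $(1+e^{-2n})^m\le2$.
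\smallskip

Let $M$ be the set of vertices of $J$ adjacent to the spine, and let $\lambda=p(M)$, computed in $J$. The ordering is certainly successive if $F$ holds, the labels increase along the spine, all labels in $J$ exceed $z$, and the ordering of $J$ belongs to $\Omega_M$. Given the labels outside $J$, the last two events have probability at least $\lambda e^{-n^4z}\ge\lambda(1-n^4z)$. By (\ref{moment}) and (\ref{run}), the probability $\sigma'$ that the ordering is successive satisfies
$$\sigma'\ge\tfrac14\,\PP(F)\,\lambda\,(1-q)^m.$$

Let $\mathcal E_K$ be the event that the ordering is successive, starts on the spine, and has exactly $K$ valleys. In this case, every vertex has a descending path to $v_1$. This implies $F$. It also implies that each valley $u_i\ne v_1$ is preceded by all of $P_i$. Let $B$ be the union of these $K-1$ sets $P_i$. It is determined by the order of the spine, and it has $s=n(K-1)$ elements. All labels on $B$ are smaller than $z$, and the ordering of $J$ belongs to $\Omega_{M\cup\Gamma(B)}$, taken in $J$. Given the labels outside $J$, these two events are independent. Their probabilities are at most $z^s$ and, by Lemma~\ref{connect}, at most $n^{4s}\lambda$.

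The runs and their directions can be chosen in at most $(2m)^{2K}$ ways, and we have $m+s\le n^4$. Thus, (\ref{moment}) and (\ref{run}) give
$$\PP(\mathcal E_K)\le\PP(F)\cdot2(2m)^{2K}e^{4bK}(1-q)^m\cdot\lambda\big(n^8e^{-2n}\big)^{n(K-1)}\le\sigma'e^{2n^2-Kn^2/2}$$
for all $K\ge1$, provided that $n$ is large.
\smallskip

Finally, take any successive ordering, and move to the front the vertices of a shortest path from the spine to $v_1$, in this order. The result is successive and starts on the spine. Only one vertex of the spine has moved, so at most two valleys are lost. Each ordering arises from at most $N^{D+1}=e^{O(n^2)}$ orderings in this way. Hence, a uniform successive ordering has at least $K+2$ valleys with probability at most $e^{O(n^2)-Kn^2/2}$. This is less than $e^{-n^2}$ if $K$ is a large enough constant.
\end{proof}

\section{Peaks on the torus\\--Proof of Theorem~\ref{peaks}}\label{sec5}

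Let $G=\mathbb Z_L^d$, so that $N=L^d$. All constants in this section may depend on $d$ and $j$, and $L$ is large. By Lemma~\ref{connect}, little is gained by permitting a new local minimum near an old one. We show that much is gained by permitting it at a suitable place.

\begin{lemma}\label{far}
There is $c_0>0$ such that for every $M\subseteq V$ with $1\le|M|<j$, some vertex $a$ satisfies $p(M\cup\{a\})\ge e^\gamma p(M)$, where $\gamma=c_0L/\log\log L$.
\end{lemma}

\begin{proof}
First, we note that every set $A$ of at most $s\le N$ vertices satisfies
\begin{equation}\label{steiner}
p(M\cup A)\le N^{O(Ls^{1-1/d})}p(M).
\end{equation}
Indeed, put $g=\lceil L/s^{1/d}\rceil$, and take the points of $\{0,\dots,L-1\}^d$ that have at least $d-1$ coordinates divisible by $g$. They form a connected set of size $O(Ls^{1-1/d})$. Attach to it each element of $A$, and one element of $M$, by a path of length at most $dg$. Now apply Lemma~\ref{connect}.
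\smallskip

Let $\pi$ be uniform in $\Omega_M$. We claim that most routes have few vertices of rank at least $K_0=\lceil L\log^{5d}L\rceil$. For $K=2^iK_0\le N$ with $i\ge0$, let $I_K$ be the set of vertices with rank in $[K,2K)$. Call a vertex \emph{$K$-slow} if its route has at least $L/\log^2L$ vertices in $I_K$.

Suppose that more than $N/\log^2L$ vertices are $K$-slow. Put $s=\lceil K\log^2L/L\rceil$. A sample of $s$ independent uniform elements of $I_K$ misses the route of a given $K$-slow vertex with probability at most $1/e$. Hence, there is a nonempty set $A$ of at most $s$ vertices, all of rank at least $K$, with $h_M(A)\ge N/(2\log^2L)$. There are at most $N^s$ candidates for $A$. By Lemma~\ref{gain}, Markov's inequality, and (\ref{steiner}), the probability that one of them has these properties is at most
$$2N^{s+O(Ls^{1-1/d})}\exp\Big(-\frac K{4\log^2L}\Big).$$
Since $\log^{5d+2}L\le s\le N$, we have
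$$\big(s+Ls^{1-1/d}\big)\log N=O\big(Ks^{-1/d}\log^3L\big)=o\big(K/\log^2L\big),$$
so this probability is less than $e^{-L}$. There are $O(\log L)$ values of $K$. Thus, with probability at least $1/2$, all but $O(N/\log L)$ routes have only $O(L/\log L)$ vertices of rank at least $K_0$.
\smallskip

Assume that this happens, and put $\delta=1/(10j)$. At least $N/2$ vertices are at distance at least $\delta L$ from $M$. Therefore, at least $N/4$ routes have at least $\delta L/2$ vertices with rank strictly between $\delta L/4$ and $K_0$. Double counting gives
$$\sum_{\delta L/4<k<K_0}h_M(\{v_k\})\ge\frac{\delta NL}8.$$
The sum of $1/k$ over the same range is $O(\log\log L)$. So some $k$ satisfies
$$\frac{k\,h_M(\{v_k\})}{2N}\ge\frac{c_1L}{\log\log L},$$
where $c_1>0$ is a constant. By the pigeonhole principle, there are a fixed vertex $a$ and a fixed rank $k$ such that this inequality and $v_k=a$ hold together with probability at least $1/(2N^2)$. Lemma~\ref{gain} now yields
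$$\frac{p(M\cup\{a\})}{p(M)}\ge\frac1{4N^2}\exp\Big(\frac{c_1L}{\log\log L}\Big),$$
and we can take $c_0=c_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{peaks}]
Let $p_i$ be the maximum of $p(M)$ over all nonempty sets of at most $i$ vertices. By Lemma~\ref{far}, we have $p_j\ge e^\gamma p_{j-1}$. In particular, $p_j$ is attained by a set $M$ of size exactly $j$. An ordering in $\Omega_M$ with fewer than $j$ local minima belongs to $\Omega_{M\setminus\{v\}}$ for some $v\in M$. Hence, a uniform ordering has exactly $j$ local minima with probability at least
$$p_j-jp_{j-1}\ge\tfrac12e^\gamma p_{j-1}.$$

Now let $M'$ be any set of $j$ vertices, two of which, $a$ and $a'$, are at distance at most $r$. Lemma~\ref{connect}, applied to a shortest path between them, gives
$$p(M')\le N^{r+1}p(M'\setminus\{a\})\le N^{r+1}p_{j-1}.$$
There are at most $N^j$ such sets. So, given that there are exactly $j$ local minima, two of them are within distance $r$ with probability at most $2N^{j+r+1}e^{-\gamma}$. For $r=\lfloor\gamma/(3\log N)\rfloor$, this is at most $e^{-\gamma/2}$, and the theorem follows.
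\end{proof}

\section{Comments and open problems}

\noindent{\bf A.} What is the true order of $\EE\,\ell(\pi)$ on the cube? The vertex opposite to $v_1$ shows that $\ell(\pi)\ge n$, and we have no superlinear lower bound. By Theorem~\ref{sharp}, any improvement of Corollary~\ref{cube} has to use more of the structure of $Q_n$.
\smallskip

\noindent{\bf B.} Theorem~\ref{main} gives a polynomial bound for every neighborhood structure whose degree and diameter are polynomial in $\log N$. For example, for the permutations of $n$ objects, with transpositions as moves, it gives $O(n^3\log^2n)$ steps.
\smallskip

\noindent{\bf C.} A version of Theorem~\ref{peaks} holds in every connected graph. Suppose that the average distance from each vertex is at least $\mu$. Then every successive ordering satisfies $\sum_kh(\{v_k\})\ge\mu N$, so $k\,h(\{v_k\})/N\ge\mu/(1+\log N)$ for some $k$. The last step of Lemma~\ref{far} then works for $|M|=1$, with $\gamma=\mu/(2+2\log N)-\log(4N^2)$. As in the proof of Theorem~\ref{peaks}, if $\mu/\log^2N\to\infty$, then in almost all orderings with exactly two local minima these are at distance $\Omega(\mu/\log^2N)$.
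\smallskip

\noindent{\bf D.} The conjecture of Burdzy and Pal remains open. We lose the factor $\log\log L$ in Lemma~\ref{far}, when we select a single rank. We lose the factor $\log L$ in Lemma~\ref{connect}, which pays a factor of $N$ for each vertex of the connecting path. It would be interesting to know whether two nearby local minima can typically be joined more cheaply, along a short path most of whose vertices already have small rank.

\end{document}
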